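\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, latexsym, amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\title{Second Cohomology of Ascending HNN Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}

\begin{document}
\maketitle

\begin{abstract}
A question attributed to H. Hopf asks whether $H^2(G,\mathbb ZG)$ is free abelian for every finitely presented group $G$. It is the homological form of the question of whether all finitely presented groups are semistable at infinity, and ascending HNN extensions of finitely generated groups have long been proposed as a source of counterexamples. We answer Hopf's question affirmatively for all finitely presented ascending HNN extensions whose finitely generated base is linear in characteristic zero, or is locally indicable, or has bounded torsion and satisfies the Atiyah conjecture. Nothing is assumed about the depth of the extension or the semistability of the base. Hence a counterexample with torsion free base would disprove the Atiyah conjecture. We also construct a finitely presented group that is semistable at infinity, but whose rate of semistability has no recursive bound. The semistability question itself is not settled here.
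\end{abstract}

\section{Introduction}\label{Intro}

A finitely presented 1-ended group $G$ is semistable at infinity if any two proper rays in its Cayley 2-complex are properly homotopic. No finitely presented group is known to fail this condition. R. Geoghegan and M. Mihalik \cite{GM} showed that its homological analogue holds exactly when $H^2(G,\mathbb ZG)$ is free abelian, and whether that is always the case is an older problem, attributed to H. Hopf. The manual \cite{Manual} records the many classes of groups for which the two questions have been answered.

Finitely presented ascending HNN extensions of finitely generated groups have been regarded as likely counterexamples since the 1980's. Mihalik proved that such an extension is semistable if its base is finitely presented \cite{M85}, if its base is 1-ended and semistable \cite{M86}, or if the extension has bounded depth \cite{Depth}. This led him to look for finitely generated groups that are not semistable and might serve as bases, and in \cite{Lamp} he showed that the Lamplighter group is not semistable. Our main result shows that, for Hopf's question, a base can only lead to a counterexample if its group ring shares a well known pathology of the group ring of the Lamplighter group.

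\begin{theorem}\label{main}
Suppose $G$ is a finitely presented ascending HNN extension of a finitely generated group $A$, and that at least one of the following holds.
\begin{enumerate}
\item[(1)] $\mathbb ZA$ is a subring of a left Noetherian ring.
\item[(2)] There is an integer $n>0$ such that the von Neumann rank of every matrix over $\mathbb ZA$ lies in $\frac1n\mathbb Z$.
\end{enumerate}
Then $H^2(G,\mathbb ZG)$ is free abelian.
\end{theorem}

The strong Atiyah conjecture predicts that (2) holds whenever the finite subgroups of $A$ have bounded order. So an ascending HNN extension with torsion free base cannot answer Hopf's question negatively unless the Atiyah conjecture is false. The theorem also has unconditional consequences.

\begin{corollary}\label{classes}
Suppose $G$ is a finitely presented ascending HNN extension of a finitely generated group $A$. If $A$ is linear over a field of characteristic zero, or is locally indicable, or belongs to Linnell's class $\mathcal C$ and has finite subgroups of bounded order, then $H^2(G,\mathbb ZG)$ is free abelian.
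\end{corollary}

\begin{corollary}\label{BNS}
Suppose $G$ is a finitely presented group that satisfies (1) or (2), for instance a subgroup of $GL_m(\mathbb C)$. If a subgroup of finite index in $G$ has non-empty Bieri--Neumann--Strebel invariant, then $H^2(G,\mathbb ZG)$ is free abelian.
\end{corollary}

Our second result concerns how far out a loop must be before it can be pushed to infinity. L. Funar, M. Giannoudovardi and D. Otera \cite{FGO} studied this distance as a function of the radius of the ball to be avoided, and proved that it grows linearly for word hyperbolic groups. We know of no earlier example in which it grows faster than linearly.

\begin{theorem}\label{rate}
There is a finite presentation of a 1-ended group that is semistable at infinity, but whose semistability function is not bounded above by any recursive function.
\end{theorem}

These results fall short of deciding either of the two general questions. Theorem \ref{main} is homological, and we do not prove that its groups are semistable at infinity.

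Section \ref{BD} describes $H^2(G,\mathbb ZG)$ in terms of 1-cochains and introduces an algebraic version of the bands used in \cite{Lamp}. Theorem \ref{main} and its corollaries are proved in Section \ref{MT}. The proof pushes paths along the stable letter, as in \cite{M85} and \cite{Depth}. Section \ref{PG} explains why the Lamplighter group escapes our hypotheses and what is left to do. Theorem \ref{rate} is proved in Section \ref{R}.

\section{Basic Definitions}\label{BD}

All cochains are cellular and integer valued. A cochain is {\it finite} if it has finite support. The value of a 1-cochain $b$ on an edge path $\gamma$ is written $b(\gamma)$.

Let $X$ be the Cayley 2-complex of a finite presentation of a group $G$. Call a 1-cochain $b$ on $X$ {\it admissible} if $\delta b$ is finite. Let $M$ be the group of admissible cochains modulo the subgroup generated by the coboundaries and the finite cochains. The following description is standard.

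\begin{lemma}\label{H2}
The group $M$ is countable and is isomorphic to $H^2(G,\mathbb ZG)$.
\end{lemma}
\begin{proof}
Let $F$ be the $G$-module of all functions from $G$ to $\mathbb Z$. It is coinduced, so $H^2(G,\mathbb ZG)\cong H^1(G,F/\mathbb ZG)$. The chain complex of $X$ is the beginning of a resolution of $\mathbb Z$ by finitely generated free modules, and $Hom_G(C_i(X),F/\mathbb ZG)$ is the group of all $i$-cochains modulo the finite ones. Hence $H^1(G,F/\mathbb ZG)=M$. As $X$ is simply connected, an admissible cochain $b$ is determined up to a coboundary by the finite cochain $\delta b$. So $M$ is countable.
\end{proof}

We use the theorem of R. Baer and E. Specker \cite{Sp} that countable subgroups of a product of copies of $\mathbb Z$ are free abelian. Thus a countable abelian group is free abelian if each non-zero element has non-zero image under some homomorphism to $\mathbb Z$.

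Suppose $\Sigma$ is a connected locally finite graph and $f$ is an integer valued function on its vertices such that $\delta f$ is finite. Removing the support of $\delta f$ leaves finitely many components, and $f$ is constant on each. So $f$ induces a locally constant function on the compact space of ends of $\Sigma$. If this function is constant, or if $\Sigma$ has no ends, then $f$ differs from a constant at only finitely many vertices.

Let $A$ be a group with finite generating set $S$, and let $\Lambda$ be its Cayley graph. A {\it $k$-band} is a finite 1-cochain on $\Lambda$ that vanishes on all edge path loops of length at most $k$. It is {\it essential} if it is non-zero on some edge path loop. We say $(A,S)$ {\it has long bands} if there is an essential $k$-band for every $k$.

Now let $\phi:A\to A$ be a monomorphism and $G=\langle A,t: t^{-1}at=\phi(a)\hbox{ for }a\in A\rangle$. For each $s\in S$ fix an $S$-word $\phi(s)$, and extend $\phi$ to words by substitution. If $G$ is finitely presented then finitely many of the relations of $A$ suffice, so that
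$$G=\langle S,t: \mathcal R,\ t^{-1}st=\phi(s)\hbox{ for } s\in S\rangle$$
with $\mathcal R$ a finite set of $S$-words. In Section \ref{MT}, $X$ is the Cayley 2-complex of this presentation. The cells for the relations $t^{-1}st=\phi(s)$ are {\it conjugation cells}. The {\it level} of a vertex $g$ is its exponent sum in $t$. A {\it sheet} is a translate $g\Lambda\subset X$, and an {\it $S$-path} is an edge path in a sheet. Each sheet lies in one level.

If $\gamma$ is the $S$-path at $g$ with label $w$, let $\theta\gamma$ be the $S$-path at $gt$ with label $\phi(w)$. The paths $\gamma$ and $\theta\gamma$, together with two $t$-edges, bound a row of conjugation cells. We need two elementary facts.

\begin{enumerate}
\item[(a)] A given edge lies on $\theta e$ for only finitely many edges $e$, and $\theta$ maps each sheet properly into a sheet one level higher. Indeed, if $e$ begins at $g$ then $\theta e$ stays within a bounded distance of $g$. In particular $\theta$ induces continuous maps on ends of sheets.
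\item[(b)] For each $n$, the subgraph $X_{\geq n}$ spanned by the vertices of level at least $n$ is connected. Indeed, every element of level $0$ lies in $t^mAt^{-m}$ for large $m$. So if $g$ and $g'$ have the same level, then $gt^m$ and $g't^m$ lie in the same sheet for large $m$.
\end{enumerate}

\section{Freeness of the Second Cohomology}\label{MT}

We first show that the hypotheses of Theorem \ref{main} rule out long bands.

\begin{lemma}\label{nobands}
If $A$ satisfies (1) or (2) of Theorem \ref{main}, then $(A,S)$ does not have long bands, for any finite generating set $S$.
\end{lemma}
\begin{proof}
Identify $C_1(\Lambda)$ with the left module $(\mathbb ZA)^S$. Let $Z_k$ be the submodule generated by the loops of length at most $k$. It is finitely generated, the $Z_k$ increase with $k$, and their union contains every loop. It is enough to find $k$ such that each finite cochain vanishing on $Z_k$ vanishes on $Z_l$ for all $l\geq k$.

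Suppose $\mathbb ZA$ is a subring of the left Noetherian ring $R$. The submodules $RZ_k$ of $R^S$ are equal from some $k$ on. Given a finite cochain $b$, let $b(g,s)$ be its value on the edge at $g$ labeled $s$, and set $\bar b_s=\sum_g b(g,s)g^{-1}\in\mathbb ZA$. The formula
$$\beta(z)=\sum_{s\in S}z_s\bar b_s$$
defines a left $R$-linear map $\beta:R^S\to R$. For $z\in C_1(\Lambda)$, the coefficient of $g$ in $\beta(z)$ is $b(g^{-1}z)$. So $b$ vanishes on $Z_l$ if and only if $\beta$ vanishes on $RZ_l$, and this condition is the same for all $l\geq k$.

Suppose instead that (2) holds. Let $\overline Z_k$ be the closure of the complex span of $Z_k$ in $\ell^2(A)^S$. Since $Z_k$ is finitely generated, the von Neumann dimension of $\overline Z_k$ is the rank of a matrix over $\mathbb ZA$. These dimensions form a non-decreasing sequence in $\frac1n\mathbb Z$, bounded by $|S|$, so they are equal from some $k$ on. Nested closed invariant subspaces of $\ell^2(A)^S$ with the same dimension coincide \cite[Theorem 1.12]{Luck}. A finite cochain vanishes on $Z_l$ if and only if it is orthogonal to $\overline Z_l$, so again this condition is the same for all $l\geq k$.
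\end{proof}

Theorem \ref{main} follows from Lemma \ref{nobands} and the next result.

\begin{theorem}\label{free}
Suppose $G$ is a finitely presented ascending HNN extension of $A$, and $S$ is a finite generating set for $A$ such that $(A,S)$ does not have long bands. Then $H^2(G,\mathbb ZG)$ is free abelian.
\end{theorem}
\begin{proof}
Fix $k$ such that no $k$-band is essential. We detect the elements of $M$ by two kinds of homomorphisms to $\mathbb Z$. The first kind comes from loops in high levels, and the second from pairs of ends of sheets in low levels.

\medskip
\noindent{\it Step 1: Loops in high levels.}
Let $\gamma$ be an $S$-loop and $b$ an admissible cochain. For large $m$, the conjugation cells between $\theta^m\gamma$ and $\theta^{m+1}\gamma$ miss the support of $\delta b$. So the sequence $b(\theta^m\gamma)$ is eventually constant. Call its eventual value $\lambda_\gamma(b)$. This value is $0$ if $b$ is a coboundary or is finite, so $\lambda_\gamma$ is a homomorphism from $M$ to $\mathbb Z$.

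Let $M_0$ be the intersection of the kernels of all the $\lambda_\gamma$. The countable group $M/M_0$ embeds in a product of copies of $\mathbb Z$, so it is free abelian. Hence $M\cong M_0\oplus M/M_0$, and it remains to show that $M_0$ is free abelian.

\medskip
\noindent{\it Step 2: Normal representatives.}
Call an admissible cochain {\it normal} if it vanishes on every $t$-edge and on every edge in all sufficiently high levels. The normal cochains form a group, and they represent elements of $M_0$. We show that every element of $M_0$ is so represented.

Let $b$ represent an element of $M_0$. Choose $n>0$ such that all vertices of the cells in the support of $\delta b$ have level strictly between $-n$ and $n$. Suppose $\alpha$ is an edge path loop in $X_{\geq n}$. Use conjugation cells to push each $S$-edge of $\alpha$ up to the highest level that $\alpha$ reaches. This gives an $S$-loop $\gamma$ with
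$$b(\alpha)=b(\gamma)=\lambda_\gamma(b)=0.$$
So $b=\delta f$ on $X_{\geq n}$ for some function $f$. Extend $f$ to the lower vertices, one level at a time, so that $\delta f=b$ on every $t$-edge. Then $b-\delta f$ is normal.

Suppose now that $b$ is normal, with $n$ as above. For an $S$-edge $e$, the difference $b(e)-b(\theta e)$ is, up to sign, the value of $\delta b$ on the conjugation cell between $e$ and $\theta e$. This has two consequences.
\begin{enumerate}
\item[(i)] Each level contains only finitely many edges on which $b$ is non-zero. This follows from (a), by induction downward from the high levels.
\item[(ii)] If $\gamma$ is an $S$-path of level at most $-n$, then $b(\gamma)=b(\theta\gamma)$.
\end{enumerate}

\noindent{\it Step 3: A normal cochain is exact on low sheets.}
There are finitely many $G$-orbits of $S$-loops of length at most $k$, and each such loop bounds a finite 2-chain in $X$. So there is an integer $d$ such that each of these loops bounds a 2-chain that rises at most $d$ levels above it. Hence $b$ vanishes on every $S$-loop of length at most $k$ and level at most $-n-d$.

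Let $\Sigma$ be a sheet of level at most $-n-d$. By (i), the restriction of $b$ to $\Sigma$ is a $k$-band, so it vanishes on all loops in $\Sigma$. Therefore $b=\delta f_\Sigma$ on $\Sigma$, for a function $f_\Sigma$ that is unique up to a constant. For ends $\xi$ and $\eta$ of $\Sigma$, define
$$b(\xi,\eta)=f_\Sigma(\eta)-f_\Sigma(\xi).$$
This is a locally constant function of the pair $(\xi,\eta)$. If $\Sigma$ has level less than $-n-d$ and $\Sigma'$ is the sheet containing $\theta\Sigma$, then (ii) shows that $f_{\Sigma'}(gt)-f_\Sigma(g)$ is independent of the vertex $g$ of $\Sigma$. Hence
\begin{equation}\label{inv}
b(\xi,\eta)=b(\theta\xi,\theta\eta).
\end{equation}

\noindent{\it Step 4: Threads.}
A {\it thread} is a sequence $\tau=(\xi_i,\eta_i)$, defined for all large $i$, such that $\xi_i$ and $\eta_i$ are ends of a single sheet of level $-i$, $\theta\xi_{i+1}=\xi_i$ and $\theta\eta_{i+1}=\eta_i$. If $b$ is normal, then by (\ref{inv}) the sequence $b(\xi_i,\eta_i)$ is eventually constant. Call its eventual value $\mu_\tau(b)$. This is additive in $b$. We check that it depends only on the class of $b$ in $M_0$.

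Suppose $b$ is normal and $b=\delta u+b'$ with $b'$ finite. Then $\delta u$ vanishes on $X_{\geq m}$ for large $m$, so by (b) we may assume that $u$ vanishes there. On $t$-edges we have $\delta u=-b'$. So $u(g)=0$ unless the ray $g,gt,gt^2,\ldots$ contains an edge in the support of $b'$. Thus $u$ is non-zero at only finitely many vertices of each level. In all sufficiently low levels $b=\delta u$, so $b(\xi,\eta)=0$ for all pairs of ends of a sheet there. Hence $\mu_\tau(b)=0$, and $\mu_\tau$ is a homomorphism from $M_0$ to $\mathbb Z$.

\medskip
\noindent{\it Step 5: Threads detect $M_0$.}
Suppose $b$ is normal and $\mu_\tau(b)=0$ for every thread $\tau$. For $i\geq n+d$, let $P_i$ be the set of pairs $(\xi,\eta)$ of ends of a single sheet of level $-i$ such that $b(\xi,\eta)\neq 0$. By (i), only finitely many sheets contribute to $P_i$, and each contributes a closed set of pairs. So $P_i$ is compact. By (\ref{inv}), $\theta$ maps $P_{i+1}$ continuously into $P_i$. If no $P_i$ were empty, their inverse limit would contain a thread $\tau$ with $\mu_\tau(b)\neq0$. So some $P_i$ is empty.

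For each sheet $\Sigma$ of level $-i$ we can now choose $f_\Sigma$ with finite support, and we choose $f_\Sigma=0$ when $b$ vanishes on $\Sigma$. Together these functions give a finitely supported function $u$ on level $-i$ such that $b=\delta u$ in that level. Extend $u$ by $0$ to higher levels, and by the rule $u(g)=u(gt)$ to lower levels. By (ii) and downward induction, $b-\delta u$ vanishes on every edge whose vertices have level at most $-i$. It is non-zero on only finitely many of the $t$-edges leading from level $-i$ to level $-i+1$. On all remaining edges it equals $b$, which is non-zero on only finitely many of them, by (i) and normality. So $b-\delta u$ is finite and $b$ represents $0$.

Thus the countable group $M_0$ embeds in a product of copies of $\mathbb Z$, and so is free abelian. Lemma \ref{H2} completes the proof.
\end{proof}

\begin{remark}
If $A$ is finitely presented, or is 1-ended and semistable at infinity, then $(A,S)$ does not have long bands. In the second case, once enough 2-cells are attached to $\Lambda$, every loop is freely homotopic to loops outside of any given finite set, so a finite cocycle vanishes on it. Thus Theorem \ref{free} contains the homological consequences of the ascending HNN theorems of \cite{M85} and \cite{M86}.
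\end{remark}

\begin{proof} {\bf (of Corollary \ref{classes})}
Suppose $A$ is linear in characteristic zero. The entries of a finite set of generators and their inverses lie in a finitely generated field. By a theorem of J. Cassels \cite{Ca}, this field embeds in some $\mathbb Q_p$ so that all of these entries are $p$-adic integers. Hence $A$ is a subgroup of $K=GL_m(\mathbb Z_p)$. Since the finite continuous quotients of $K$ separate its elements, $\mathbb ZA$ embeds in the completed group ring $\mathbb Z_p[[K]]$. This ring is Noetherian by a theorem of M. Lazard \cite[V.2.2.4]{La}, so (1) holds.

Condition (2) holds for locally indicable groups, with $n=1$, by a theorem of A. Jaikin-Zapirain and D. L\'opez-\'Alvarez \cite{JL}. The class $\mathcal C$ is the smallest one that contains the free groups and is closed under directed unions and under extensions with elementary amenable quotient. P. Linnell \cite{Li} proved (2) for the groups in $\mathcal C$ whose finite subgroups have bounded order.
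\end{proof}

\begin{proof} {\bf (of Corollary \ref{BNS})}
Conditions (1) and (2) pass to subgroups, and the abelian group $H^2(G,\mathbb ZG)$ is unchanged on passing to a subgroup of finite index. So we may assume that $G$ itself has non-empty invariant. The invariant is open in the character sphere, so it contains a rational point. Then $G$ is an ascending HNN extension of a finitely generated subgroup \cite{BNS}, and Theorem \ref{main} applies.
\end{proof}

\section{Potential Generalizations}\label{PG}

The Lamplighter group $L=\langle a,x\rangle$ has long bands. A vertex of its Cayley graph is a finite set of lit lamps in $\mathbb Z$ together with a position in $\mathbb Z$. An $x$-edge increases the position by one, and an $a$-edge switches the lamp at the current position. Let $b_k$ have value $1$ on the $x$-edges from position $0$ to position $1$ whose lit lamps all lie in $[-k,k]$, and value $0$ on all other edges. A loop of length at most $k$ that uses one of these edges never lights a lamp outside of $[-k,k]$. So $b_k$ counts, with signs, all of its passages between positions $0$ and $1$, and the total is $0$. But for $n>k$, the value of $b_k$ on the loop at the identity with label
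$$(x^{-n}ax^n\cdot x^nax^{-n})^2$$
is $-1$. Hence $b_k$ is an essential $k$-band.

This is a cochain form of the obstruction in \cite{Lamp}. By Lemma \ref{nobands} it also shows that $L$ satisfies neither (1) nor (2). Von Neumann ranks over $L$ were already known to have unbounded denominators, by work of R. Grigorchuk and A. \.Zuk \cite{GZ} and of W. Dicks and T. Schick \cite{DS}. So one feature of $L$ accounts both for this behavior and for its failure to be semistable.

Our method leaves two problems. The first is to treat bases that have long bands. Step 2 of the proof of Theorem \ref{free} is valid for any base, and shows that a counterexample would require a normal cochain whose restrictions to arbitrarily low sheets include essential bands. The second is to pass from homology to homotopy. This would call for a version of Lemma \ref{nobands} for covering spaces in place of integer cochains, and we do not have one, even for linear groups.

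\section{The Rate of Semistability}\label{R}

Let $Y$ be the Cayley 2-complex of a finite presentation of a 1-ended group that is semistable at infinity, and fix a proper edge path ray $\rho$ in $Y$. Let $Y_r$ be the subcomplex of cells all of whose vertices have word length greater than $r$. The {\it semistability function} $\sigma(r)$ is the least $n\geq r$ with the following property: for every $m$, each loop in $Y_n$ based on a tail of $\rho$ that lies in $Y_n$ is homotopic rel $\rho$, within $Y_r$, to a loop in $Y_m$. Semistability says that $\sigma(r)$ is finite.

Let $H$ be a finitely presented group with $d$ generators, one of which is an element $a$ of infinite order. Write $|h|$ for word length in $H$. Define
$$G=\langle H,y,z: [y,H]=1,\ [z,a]=1\rangle=(H\times\langle y\rangle)\ast_{\langle a\rangle}\langle a,z\rangle .$$
Each factor is a direct product of two infinite finitely presented groups, so it is 1-ended and semistable at infinity \cite{M83}. As $\langle a\rangle$ is infinite, $G$ is 1-ended. By the theorem of M. Mihalik and S. Tschantz \cite{MT} on amalgams over finitely generated subgroups, $G$ is semistable at infinity. Let $Y$ be the Cayley 2-complex of the evident finite presentation of $G$, and let $\rho$ be the ray $1,y,y^2,\ldots$

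\begin{lemma}\label{count}
If $N\geq 2$ and $|a^N|\leq r$, then $N-1\leq (2d+1)^{\sigma(r)}$.
\end{lemma}
\begin{proof}
Let $\ell$ be the line through the identity whose edges are labeled $a$. By Bass--Serre theory, $Y$ is the union of two subcomplexes $Y'$ and $Y''$ that meet in $\ell$, where $Y'$ contains $H\times\langle y\rangle$ and $Y''$ contains $\langle a,z\rangle$. Let $Z$ be the subcomplex of cells that contain neither of the vertices $1$ and $a^N$. Then $Y_r\subset Z$. The graph $Z\cap\ell$ has one finite component $I$, with vertices $a,\ldots,a^{N-1}$. Follow the Mayer--Vietoris map $H_1(Z)\to H_0(Z\cap\ell)$ by the coefficient of $I$. This gives a homomorphism $\lambda:H_1(Z)\to\mathbb Z$, which counts with signs the passages of a loop from $Y'$ to $Y''$ through $I$. It vanishes on loops in $Y_m$ for $m\geq \max(N,r)$, since these miss $I$. Hence it vanishes on every loop in $Y_{\sigma(r)}$ that is based on $\rho$.

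Suppose that $0<i<N$ and that $n=|a^i|$ is greater than $\sigma(r)$. Choose $j>N$ with $|a^j|\geq n$. Let $\gamma$ be the loop at $a^i$ with label
$$y^n\,a^{j-i}\,y^{-n}\,z^n\,a^{i-j}\,z^{-n}.$$
The homomorphism $G\to H$ that kills $y$ and $z$, and the homomorphism $G\to\mathbb Z^2$ that kills $H$, do not increase word length. Each vertex of $\gamma$ is sent by the first to $a^i$ or $a^j$, or by the second to the image of $y^n$ or $z^n$. So $\gamma$ lies in $Y_{n-1}\subset Y_{\sigma(r)}$. So does the path labeled $a^i$ from $y^n$ to $a^iy^n$, which we use to base $\gamma$ on $\rho$. The loop $\gamma$ passes between $Y'$ and $Y''$ exactly twice, at $a^i\in I$ and at $a^j\notin I$. Hence $\lambda(\gamma)=\pm1$, which is impossible.

Therefore the $N-1$ distinct elements $a,\ldots,a^{N-1}$ all have length at most $\sigma(r)$ in $H$. There are at most $(2d+1)^{\sigma(r)}$ such elements.
\end{proof}

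\begin{proof} {\bf (of Theorem \ref{rate})}
We choose $H$ so that $\langle a\rangle$ is non-recursively distorted, by a standard construction. If the $m$-th Turing machine halts on the empty input, let $T(m)$ be its running time. Let $E$ be the abelian group with generators $a,w_1,w_2,\ldots$ and a relation $w_m=a^{T(m)}$ for each $m$ such that $T(m)$ is defined. This group is recursively presented, and $a$ has infinite order in it. The embedding of G. Higman, B. Neumann and H. Neumann \cite{HNN} places $E$ in a finitely generated, recursively presented group in which the length of $w_m$ is at most linear in $m$. By Higman's theorem \cite{Hi}, that group embeds in a finitely presented group $H$. We include $a$ among the generators of $H$. There is then an integer $C$ such that $|a^{T(m)}|\leq Cm$ whenever $T(m)$ is defined.

By Lemma \ref{count},
$$T(m)\leq 1+(2d+1)^{\sigma(Cm)}$$
for all such $m$. A recursive upper bound for $\sigma$ would give a recursive upper bound for these running times, and so would solve the halting problem.
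\end{proof}

\end{document}
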